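\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\scl}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gx}{\mathsf{x}}
\newcommand{\gy}{\mathsf{y}}
\newcommand{\gz}{\mathsf{z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The optimal gain in H\"ormander's theorem]{The optimal gain in H\"ormander's theorem for operators with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second-order degenerate elliptic operators whose non-smooth diffusion fields dominate a family which, together with the drift, satisfies H\"ormander's condition of step $m$. Solutions gain the optimal $2/m$ Sobolev derivatives when the diffusion fields are of class $C^{m-2}$, and this can fail in $C^\rho$ for every $\rho<m-2$. A smaller, explicit gain persists for all $\rho>1$. The results strengthen a theorem of Herzog and Totz in its conclusion, its hypotheses and its class of solutions.
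\end{abstract}

\maketitle

\section{Introduction}

Consider the operator
\begin{equation}\label{eq:L}
\scl=f+X_0+\sum_{j=1}^N Y_j^*Y_j
\end{equation}
on an open set $\Omega\subset\R^d$. Here $f$ is a real function, $X_0,Y_1,\dots,Y_N$ are real vector fields, and $Y_j^*$ is the formal adjoint of $Y_j$. We ask for which $s$ and $\delta$ the implication
\begin{equation}\label{eq:gain}
v,\ \scl v\in H^s_\loc(\Omega)\implies v\in H^{s+\delta}_\loc(\Omega)
\end{equation}
holds when the coefficients have only finitely many derivatives.

For smooth coefficients the answer is classical. Give $X_0$ weight two and each $Y_j$ weight one, and suppose that the brackets of weight at most $m$ span $\R^d$ at every point. H\"ormander \cite{Hor} obtained \eqref{eq:gain} with some $\delta>0$, and Rothschild and Stein \cite{RS} obtained the optimal value $\delta=2/m$.

Herzog and Totz \cite{HT} extended H\"ormander's theorem to non-smooth operators. They form brackets from smooth fields dominated by the $Y_j$, and from a smooth field $X$ which differs from $X_0$ by a dominated field. Assuming $f\in C^S$, $X_0\in C^{S+1}$ and $Y_j\in C^{S+2}$, they prove \eqref{eq:gain} for non-negative $v$, all $s<S$ and an unspecified $\delta>0$. When $X$ is needed in the brackets, they also require $X_0\in C^{3/2}$, $Y_j\in C^{5/2}$ and weighted bounds on derivatives of order up to four.

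It is natural to expect $\delta=2/m$ in their setting too, since enlarging the diffusion only improves the energy estimate. This turns out to be false in general, and we determine how much regularity makes it true. Our results are the following.
\begin{itemize}
\item The gain is $2/m$ if the drift is not needed in the brackets, or if the $Y_j$ are of class $C^{m-2}$. The fields that enter the brackets need only the derivatives used to form them.
\item The exponent $m-2$ is exact. For $m\ge4$ and any $\rho<m-2$, adding three squares of $C^\rho$ fields to a polynomial H\"ormander operator can lower its gain below $2/m$.
\item In all cases \eqref{eq:gain} holds with an explicit $\delta>0$ for $0\le s<S$, provided $f\in C^S$, $X_0\in C^S\cap C^1$ and $Y_j\in C^{S+1}$. No sign condition or weighted bound is needed, and this range of $s$ cannot in general be extended past $S$. The negative values of $s$ in \cite{HT} are covered as well.
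\end{itemize}

Several other lines of work are related. Xu \cite{Xu} proved a paradifferential version of H\"ormander's theorem. For symmetric operators, ter Elst and Robinson \cite{ER} showed that a subelliptic estimate passes to higher powers, in a range set by the smoothness of the coefficients. Sawyer and Wheeden \cite{SW} proved H\"older continuity for subelliptic equations with rough coefficients. Control balls and Poincar\'e inequalities for non-smooth H\"ormander fields are studied in \cite{BBP,MM}. With a drift, Bramanti, Brandolini, Manfredini and Pedroni \cite{BBMP} construct a fundamental solution when the diffusion fields are $C^{m-1,\alpha}$ and the drift is $C^{m-2,\alpha}$, and solve the equation locally given one more derivative. Sharp $L^p$ and Schauder estimates are known when a rough, uniformly positive matrix is placed on smooth H\"ormander fields \cite{BZ}. We know of no earlier result giving the gain $2/m$ for a drift combined with a rough diffusion that is only bounded below by such fields.

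Section 2 states the results, and Section 3 outlines the proof. Section 4 collects standard estimates. Sections 5 and 6 prove the main theorem, apart from a lemma on the drift which is established in Section 7. The counterexample is built in Section 8.

\section{The main results and an example}

We use the following notation.

\vspace{0.1in}

\noindent $-$ $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$, and $\|\cdot\|_{(s)}$ is the norm of $H^s$. We write $\|Yu\|^2=\sum_j\|Y_ju\|^2$, and similarly for other finite families.

\noindent $-$ $C^s$ is the space of $s$ times continuously differentiable functions if $s$ is an integer, and the H\"older space otherwise. On $\Omega$ these conditions are local. On $\R^d$ the norms are required to be finite.

\noindent $-$ $A\lesssim B$ means $A\le CB$, with $C$ independent of the functions and parameters that are varying.

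\noindent $-$ A continuous vector field $V$ is \emph{subunit} if $|V(x)\cdot\xi|^2\le C\sum_j|Y_j(x)\cdot\xi|^2$ for all $\xi\in\R^d$, with $C$ locally uniform in $x$.

\noindent $-$ A \emph{bracket} of the fields $X,Z_1,\dots,Z_q$ is a field $[W_1,[W_2,\dots,W_k]\cdots]$, $k\ge1$, with each $W_l$ among them. Its \emph{weight} is the sum of the weights of the $W_l$, where $X$ has weight $2$ and each $Z_i$ has weight $1$.

\vspace{0.1in}

Throughout, we make the regularity assumption

\smallskip
\textbf{(R)}\, $f\in C^0$, $X_0\in C^1$, and $Y_1,\dots,Y_N\in C^\rho$ for some $\rho>1$,
\smallskip

\noindent and one of the following two bracket assumptions, in which $m$ is a positive integer.

\smallskip
\textbf{(L1)}\, There are subunit fields $Z_1,\dots,Z_q\in C^{m-1}$ whose brackets of weight at most $m$ span $\R^d$ at every point of $\Omega$.

\smallskip
\textbf{(L2)}\, $m\ge2$, and there are subunit fields $Z_1,\dots,Z_q\in C^{m-1}$ and a field $X\in C^{m-2}$, with $X_0-X$ subunit, such that the brackets of $X,Z_1,\dots,Z_q$ of weight at most $m$ span $\R^d$ at every point of $\Omega$.
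\smallskip

A bracket of weight $w\le m$ then belongs to $C^{m-w}$. Put $\sigma=\min(\rho-1,1)$ and
\begin{equation}\label{eq:delta}
\delta=\begin{cases}2/m&\text{under \textbf{(L1)}, or under \textbf{(L2)} with }\rho\ge m-2,\\ (\sigma/8)^m&\text{under \textbf{(L2)} with }\rho<m-2.\end{cases}
\end{equation}
We define $\scl v$ by $\langle\scl v,\varphi\rangle=\langle v,\scl^*\varphi\rangle$, which makes sense in each case below.

\begin{theorem}\label{thm:main}
Assume \textbf{\emph{(R)}} and either \textbf{\emph{(L1)}} or \textbf{\emph{(L2)}}, and let $\delta$ be given by \eqref{eq:delta}. Then
\[
v,\ \scl v\in H^s_\loc(\Omega)\implies v\in H^{s+\delta}_\loc(\Omega)\ \text{ and }\ Y_jv\in H^{s+\delta/2}_\loc(\Omega)\ \text{ for all }j
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $0\le s<S\le\rho-1$ and $f,X_0\in C^S$;
\item[(b)] $0<-s<S\le\rho-1$ and $f,X_0,\dv X_0\in C^S$;
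\item[(c)] $s<0$, $\rho\ge2$ and $v$ is a non-negative distribution.
\end{itemize}
\end{theorem}

For $m\le3$ the gain is always $2/m$. For larger $m$, the condition $\rho\ge m-2$ cannot be weakened.

\begin{theorem}\label{thm:counter}
Let $m\ge4$ and $1<\rho<m-2$. There is an operator \eqref{eq:L} on $\Omega=(-2,2)^5$, with $f=0$ and $Y_j\in C^\rho$, which satisfies \textbf{\emph{(L2)}} with polynomial fields $X=X_0$ and $Z_i=Y_i$, $i=1,2,3$, and has the following property. For some $\delta_0<2/m$ there is a function $v\ge0$ such that
\[
v,\ \scl v\in L^2(\Omega),\qquad v\notin H^{\delta_0}_\loc(\Omega).
\]
\end{theorem}

\begin{remark}
The comparison $\|Vu\|\le C\|Yu\|$ used in \cite{HT} implies that $V$ is subunit, as one sees by taking $u=\varphi e^{i\tau x\cdot\xi}$ and letting $\tau\to\infty$. On any relatively compact open subset, the hypotheses of \cite[Theorem 2.1]{HT} therefore give \textbf{(L1)} or \textbf{(L2)} for some $m$. Cases (a) and (c) then contain the conclusion of that theorem.
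\end{remark}

\begin{remark}
One may take $Z_j=Y_j$ and $X=X_0$. So if $m\ge3$, $Y_j\in C^{m-1}$, $X_0,f\in C^{m-2}$, and H\"ormander's condition of step $m$ holds, the gain is $2/m$ for $0\le s<m-2$. Note also that, by iteration, it suffices in case (a) to assume $v\in L^2_\loc$ and $\scl v\in H^s_\loc$.
\end{remark}

\begin{remark}
No gain larger than $2/m$ is possible in general. For $-\partial_y^2-y^{2m-2}\partial_x^2$ and $y^{m-2}\partial_x-\partial_y^2$, the functions $u=\chi(x)\chi(\lambda^{1/m}y)e^{i\lambda x}$, $\chi\in C_0^\infty$, satisfy $\|\scl u\|\lesssim\lambda^{2/m}\|u\|$.

The range in (a) is optimal already for $d=m=1$. Let $s>S$, or let $s=S$ be non-integer, and take $b\in C^S$ which is in $H^s$ on no neighborhood of $0$. Each of the equations
\[
-v''+bv=0,\qquad -v''+bv'=0,\qquad -\Big(\big(1+\textstyle\int_0^xb\big)^2v'\Big)'=0
\]
has a solution near $0$ with $v,v'>0$. It is not in $H^{s+2}$, since otherwise the equation would give $b\in H^s$. Thus each of $f$, $X_0$ and $Y_j$ separately limits the range.
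\end{remark}

\begin{remark}
When the drift is needed and $1<\rho<m-2$, we do not determine the best gain. The value $(\sigma/8)^m$ is only a lower bound for it.
\end{remark}

\begin{example}
The example of \cite{HT} is $\scl=\partial_x-\alpha^2\partial_y^2$ on the unit disc, where $\alpha=(x^2+y^2)^{1+\gamma}$. Here $Y_1=\alpha\partial_y$ and $X_0=\partial_x+2(\partial_y\alpha)Y_1$. For $\gamma>-1/2$, \textbf{(L2)} holds with $X=\partial_x$ and $Z_1=x^k\partial_y$, where $k\ge2+2\gamma$ is an integer. Case (a) applies with $S=\rho-1$ for every $\rho\in(1,2+2\gamma)$, and $\delta$ does not decrease as $\rho$ grows. Hence every $L^2_\loc$ solution of $\scl v=0$ belongs to $H^{1+2\gamma}_\loc$. The conclusion in \cite{HT} is $v\in H^s_\loc$ for $s<2\gamma$, when $\gamma>1/4$ and $v\ge0$.
\end{example}

\section{Plan of the argument}

We first make the hypotheses global. Given $\Omega'\Subset\Omega$, choose $\chi_1,\chi_2\in C_0^\infty(\Omega)$ with $\chi_1=1$ on $\Omega'$ and $\chi_2=1$ near $\supp\chi_1$. Multiply $f,X_0,X,Y_j,Z_i$ by $\chi_2$, and append the fields $(1-\chi_1)\partial_k$, $1\le k\le d$, to both the $Y_j$ and the $Z_i$. This does not change $\scl$ on $\Omega'$. In Sections 3--7 we may therefore assume that the hypotheses hold on $\R^d$ and that all coefficients are constant outside a compact set. In particular
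\begin{equation}\label{eq:span}
\|\nabla u\|\lesssim\sum_U\|Uu\|,
\end{equation}
where $U$ runs over the brackets of weight at most $m$. Under \textbf{(L1)} we set $X=X_0$, but do not use it in brackets.

Say that $u\in L^2$ has \emph{frequency} $\lambda$ if $\hat u$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$, and write $\mu=\lambda^{\delta/2}$. The proof has two parts.
\begin{itemize}
\item We prove a subelliptic estimate at a single frequency, with a right-hand side in divergence form. This is Theorem \ref{thm:sub} below.
\item We apply it to the Littlewood--Paley pieces of $v$. Improving $v$ and $Y_jv$ together avoids double commutators in cases (a) and (b), which saves a derivative of the coefficients.
\end{itemize}

\begin{theorem}\label{thm:sub}
Suppose that $u$ has sufficiently large frequency $\lambda$ and that $\scl u=\sum_jY_j^*G_j+g$ with $G_j,g\in L^2$. Then
\begin{equation}\label{eq:sub}
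\mu\|u\|+\|Yu\|\lesssim\|G\|+\mu^{-1}\|g\|.
\end{equation}
\end{theorem}

The starting point is the energy estimate.

\begin{proposition}\label{prop:energy}
For $u$ as in Theorem \ref{thm:sub}, $\|Yu\|^2\lesssim\|G\|^2+\|g\|\|u\|+\|u\|^2$.
\end{proposition}

\begin{proof}
Taking the real part of $(\scl u,u)$ gives
\[
\|Yu\|^2+\big((f-\tfrac12\dv X_0)u,u\big)=\RE\sum_j(G_j,Y_ju)+\RE(g,u).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
The energy estimate controls every subunit field, and this control improves as the $Y_j$ grow. The drift is controlled only in the dual of the energy norm, and that control gets worse. So one cannot simply discard the rough part of the diffusion. At frequency $\lambda$ the natural length is $r=\lambda^{-1/m}$, and a $C^{m-2}$ field differs from its mollification at that scale by $o(r^{m-2})$. This error is too large to ignore, but it almost commutes with the drift, which is all we need.
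\end{remark}

\section{Some Littlewood--Paley calculus}

Everything in this section is standard; see \cite[Chapter 2]{BCD} for background.

\subsection{Commutators}
Let $1=\sum_\lambda P_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood--Paley decomposition, so that $P_\lambda h$ has frequency $\lambda$ for $\lambda\ge2$. A family $(h_\lambda)$ in $L^2$ has \emph{order} $t$ if $\sum_\lambda\lambda^{2t}\|h_\lambda\|^2<\infty$. Thus $h\in H^t$ exactly when $(P_\lambda h)$ has order $t$. Multiplication by a $C^\alpha$ function preserves $H^t$ for $|t|<\alpha$.

Let $P$ be convolution with $k_\lambda=\lambda^dk(\lambda\,\cdot)$, where $k$ is a Schwartz function, and let $V\in C^1$. The kernel of $[V,P]$ is
\begin{equation}\label{eq:fried}
(V(x)-V(y))\cdot\nabla k_\lambda(x-y)+\dv V(y)\,k_\lambda(x-y)=O\big(K_\lambda(x-y)\big),
\end{equation}
where $K_\lambda(x)=\lambda^d(1+|\lambda x|^2)^{-d}$. So $[V,P]$ is bounded on $L^2$, uniformly in $\lambda$.

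\begin{lemma}\label{lem:bern}
If $V\in C^1$ and $u$ has frequency $\lambda$, then $\|\nabla Vu\|\lesssim\lambda(\|Vu\|+\|u\|)$. The constant depends only on the $C^1$ norm of $V$.
\end{lemma}

\begin{proof}
We have $\partial_lu=\lambda Pu$ for some $P$ as above. Hence $\partial_lVu=[\partial_l,V]u+\lambda PVu+\lambda[V,P]u$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $V\in C^\alpha$ with $\alpha\ge1$, and let $h\in H^t$. Then $([V,P_\lambda]h)$ has order $t$ if $1-\alpha<t<\alpha$, and $([V^*,P_\lambda]h)$ has order $t$ if $-\alpha<t<\alpha-1$.
\end{lemma}

\begin{proof}
Put $h_\nu=P_\nu h$. If $1/8<\nu/\lambda<8$, both commutators applied to $h_\nu$ have norm $O(\|h_\nu\|)$, by \eqref{eq:fried}. Otherwise $P_\lambda h_\nu=0$, and only frequencies of $V$ of size $\gtrsim\max(\lambda,\nu)$ contribute to $P_\lambda Vh_\nu$ or $P_\lambda V^*h_\nu$. Therefore
\[
\|[V,P_\lambda]h_\nu\|\lesssim\nu\max(\lambda,\nu)^{-\alpha}\|h_\nu\|,\qquad
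\|[V^*,P_\lambda]h_\nu\|\lesssim\lambda\max(\lambda,\nu)^{-\alpha}\|h_\nu\|.
\]
Set $t'=t$ in the first case and $t'=t+1$ in the second. Since $\alpha\ge1$,
\[
\lambda^{t'}\nu^{1-t'}\max(\lambda,\nu)^{-\alpha}\le\min(\lambda/\nu,\nu/\lambda)^\epsilon,\qquad\epsilon=\min(\alpha-t',t'+\alpha-1)>0.
\]
Schur's test completes the proof.
\end{proof}

\subsection{Flows}
For $V\in C^1$ with $\|\nabla V\|_\infty\lesssim1$, let $e^Vh$ be the composition of $h$ with the time-one flow of $V$. The differential of this flow is $I+O(\|\nabla V\|_\infty)$, so $e^V$ is unitary up to a factor $1+O(\|\nabla V\|_\infty)$. Also $\|e^Vh-h\|\lesssim\|Vh\|$. If $V\in C^2$ and $W\in C^1$, then $e^{tV}We^{-tV}$ is the pull-back of $W$ by the flow, and
\begin{equation}\label{eq:conj}
\frac d{dt}e^{tV}We^{-tV}=e^{tV}[V,W]e^{-tV}.
\end{equation}
Duhamel's formula gives
\begin{equation}\label{eq:duh}
[W,e^V]=\int_0^1e^{tV}[W,V]e^{(1-t)V}dt,\qquad
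\frac d{d\epsilon}\Big|_{\epsilon=0}e^{V+\epsilon W}=\int_0^1e^{tV}We^{(1-t)V}dt.
\end{equation}

\section{Reducing subellipticity to the drift estimate}\label{sec:sub}

By Proposition \ref{prop:energy}, it suffices to bound the term $\mu\|u\|$ in \eqref{eq:sub}. If this is impossible, there is a sequence of functions $u$ with $\|u\|=1$, of frequencies $\lambda\to\infty$, for which $\|G\|=o(\mu)$ and $\|g\|=o(\mu^2)$. We omit the index of the sequence. Put $F_j=G_j-Y_ju$ and $F_0=g-fu-(X_0-X)u$. Proposition \ref{prop:energy} gives
\begin{equation}\label{eq:seq}
Xu=F_0+\sum_{j=1}^NY_j^*F_j,\qquad\|Yu\|+\sum_{j=1}^N\|F_j\|=o(\mu),\qquad\|F_0\|=o(\mu^2).
\end{equation}
We shall deduce that
\begin{equation}\label{eq:goal}
\|Uu\|=o(\lambda)\quad\text{for every bracket $U$ of weight at most $m$.}
\end{equation}
This contradicts \eqref{eq:span}, because $\|\nabla u\|\gtrsim\lambda$.

\subsection{The full gain}\label{ssec:full}
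Suppose that we are in the first case of \eqref{eq:delta}, and put $r=1/\mu=\lambda^{-1/m}$. We follow H\"ormander \cite{Hor} in working with flows, and Rothschild and Stein \cite{RS} in modelling them on a free nilpotent Lie algebra.

Let $V^r$ be the mollification of $V$ at scale $r$ by a Schwartz function whose Fourier transform is $1$ near $0$. If $V\in C^k$ is constant outside a compact set, then
\begin{equation}\label{eq:moll}
\|\nabla^l(V-V^r)\|_\infty=o(r^{k-l})\ \ (l\le k),\qquad\|\nabla^lV^r\|_\infty=o(r^{k-l})\ \ (l>k).
\end{equation}
Take the free Lie algebra on a letter $\gx$ of weight $2$ and letters $\gy_j,\gz_i$ of weight $1$. Under \textbf{(L1)} only the $\gz_i$ are used. Let $\xi\mapsto W_\xi$ be the homomorphism into smooth vector fields with
\[
W_\gx=r^2X^r,\qquad W_{\gy_j}=rY_j^r,\qquad W_{\gz_i}=rZ_i^r.
\]
Let $\xi$ be a Lie monomial of weight $w$ which either contains $\gx$ or consists of $\gz_i$'s only. All fields occurring in it are $C^k$, with $k=m-2$ in the first case and $k=m-1$ in the second. In both cases it has at most $w+k-m+1$ letters. So each term of $\nabla^lW_\xi$ carries at most $k+w+l-m$ derivatives, and \eqref{eq:moll} yields
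\begin{equation}\label{eq:W}
\|\nabla^lW_\xi\|_\infty=\begin{cases}O(r^w)&\text{if }w+l\le m,\\ o(r^{m-l})&\text{if }w+l>m.\end{cases}
\end{equation}

Let $\mathfrak g$ be the quotient of the free Lie algebra by the monomials of weight greater than $m$. As a vector space we identify it with the span of the other monomials, so $W_\xi$ is defined for $\xi\in\mathfrak g$. We need two subalgebras:
\begin{itemize}
\item $\mathfrak h$, generated by $\gx$ and the $\gz_i$, or by the $\gz_i$ alone under \textbf{(L1)};
\item $\mathfrak n$, spanned by the monomials in $\gx$ and the $\gy_j$ which contain $\gx$.
\end{itemize}
Let $\mathfrak a$ be either of them. It is a nilpotent group under the Campbell--Hausdorff product $*$, with Lebesgue measure as bi-invariant Haar measure. For $\eta\in\mathfrak a$, let $\eta^R$ be the vector field on $\mathfrak a$ given by $\eta^R\Phi(\xi)=\frac d{dt}|_{t=0}\Phi((t\eta)*\xi)$.

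In what follows, all $o(\cdot)$ terms are uniform when the Lie algebra variables stay in a compact set. Put
\[
T_\xi=e^{W_\xi},\qquad\omega(\xi)=\|T_\xi u-u\|\qquad(\xi\in\mathfrak a).
\]
By \eqref{eq:W}, $\|\nabla W_\xi\|_\infty=o(1)$. So $T_\xi$ is unitary up to a factor $1+o(1)$, and $\|\nabla T_\xi u\|=O(\lambda)$. Call a vector field \emph{negligible} if its supremum norm is $o(r^m)=o(1/\lambda)$. A negligible field stays negligible after conjugation by $T_\xi$, and it sends $T_\xi u$ to a function of norm $o(1)$.

\begin{lemma}\label{lem:rep}
For $\xi,\eta\in\mathfrak a$,
\begin{align}
\eta^R(T_\xi u)&=W_\eta T_\xi u+o(1)\quad\text{in }L^2,\label{eq:rep}\\
\omega(\eta*\xi)&\le\omega(\eta)+\omega(\xi)+o(1).\label{eq:subadd}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $[W_\xi,W_\zeta]-W_{[\xi,\zeta]}$ is negligible for $\xi,\zeta\in\mathfrak a$. Differentiate
\[
t'\mapsto T_{t'\xi}\,W_{e^{(t-t')\ad\xi}\zeta}\,T_{-t'\xi}
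\]
using \eqref{eq:conj}, and integrate over $0\le t'\le t$. This shows that $T_{t\xi}W_\zeta T_{-t\xi}-W_{e^{t\ad\xi}\zeta}$ is negligible for $0\le t\le1$. By \eqref{eq:duh}, the derivative of $\xi\mapsto T_\xi u$ in the direction $\zeta$ is therefore
\[
W_{J(\xi)\zeta}T_\xi u+o(1),\qquad J(\xi)=\int_0^1e^{t\ad\xi}\,dt.
\]
The formula for the differential of the exponential map gives $\eta^R(\xi)=J(\xi)^{-1}\eta$, and \eqref{eq:rep} follows. By \eqref{eq:rep}, the derivative of $t\mapsto T_{-t\eta}T_{(t\eta)*\xi}u$ is $o(1)$. Hence $T_{\eta*\xi}u=T_\eta T_\xi u+o(1)$, which implies \eqref{eq:subadd}.
\end{proof}

The following lemma is the only place where the condition $\rho\ge m-2$ matters. Its proof is given in Section \ref{sec:drift}.

\begin{lemma}\label{lem:drift}
Under \textbf{\emph{(L2)}} with $\rho\ge m-2$, we have $\omega(\xi)=o(1)$ for $\xi\in\mathfrak n$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:goal} in the first case]
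For $|t|\le1$, \eqref{eq:seq} and \eqref{eq:moll} give
\[
\omega(t\gz_i)\lesssim\|W_{\gz_i}u\|\le r\|Z_iu\|+o(r^m\lambda)=o(1).
\]
Under \textbf{(L2)}, Lemma \ref{lem:drift} gives $\omega(t\gx)=o(1)$ as well. These elements $t\gz_i$, $t\gx$ form a compact symmetric set which generates the group $\mathfrak h$. By Baire's theorem, each compact subset of $\mathfrak h$ consists of products of a bounded number of them. So \eqref{eq:subadd} gives $\omega(\xi)=o(1)$ for $\xi\in\mathfrak h$.

Let $U$ be a bracket of weight $w\le m$, let $\xi_U\in\mathfrak h$ be the corresponding monomial, and put $U_r=r^{-w}W_{\xi_U}$. Then $U_r\to U$ uniformly, and $\|\nabla U_r\|_\infty\lesssim1/r\le\lambda$. Fix $c\in(0,1)$ and take $\xi=c\,r^{m-w}\xi_U$, so that $W_\xi=c\lambda^{-1}U_r$. Taylor's formula gives
\[
c\lambda^{-1}\|U_ru\|\le\omega(\xi)+C\|W_\xi^2u\|\le o(1)+Cc^2.
\]
Thus $\limsup\lambda^{-1}\|Uu\|\le Cc$, and $c$ is arbitrary.
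\end{proof}

\subsection{The gain below the threshold}
Now assume \textbf{(L2)} with $1<\rho<m-2$. Then $m\ge4$ and $X\in C^2$. We use an induction on brackets in the manner of Kohn \cite{Kohn}, with a finite difference in the step involving $X$.

For a bounded field $V$ put $\theta(V)=\lambda^{-1}(1+\|Vu\|)$. By \eqref{eq:seq}, $\theta(V)\lesssim\mu/\lambda$ if $V$ is subunit, and
\begin{equation}\label{eq:dual}
|(Xu,h)|\lesssim\mu\|Yh\|+\mu^2\|h\|\qquad(h\in H^1).
\end{equation}
For $V,B\in C^1$, writing $VB=BV+[V,B]$ and using Lemma \ref{lem:bern} gives
\begin{equation}\label{eq:swap}
\|VBu\|+\|V^*Bu\|\lesssim\lambda^2\theta(V)\|B\|_{C^1}.
\end{equation}
Taking $h=Xu$ in \eqref{eq:dual}, we obtain $\theta(X)\lesssim\mu\lambda^{-1/2}$.

\begin{lemma}\label{lem:kohn}
Let $V\in C^1$ be a fixed field with $\theta(V)\le1$, and put $\ell=\theta(V)^{1/4}$.
\begin{itemize}
\item[(i)] If $W\in C^1$ is subunit, then $\theta([W,V])\lesssim\mu\ell+\varpi(\ell)$, where $\varpi$ is the modulus of continuity of $[W,V]$.
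\item[(ii)] If $V\in C^2$, then $\theta([X,V])\lesssim\mu\ell^{\sigma/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $1/\lambda\le\ell^4$. For (i), put $U=[W,V]$. Mollifying $U$ at scale $\ell$ gives a field $B$ with $\|U-B\|_\infty\le\varpi(\ell)$ and $\|B\|_{C^1}\lesssim1/\ell$. By \eqref{eq:swap},
\[
|(Uu,Bu)|=|(Vu,W^*Bu)-(Wu,V^*Bu)|\lesssim\lambda^3\theta(V)\theta(W)/\ell\lesssim\lambda^2\mu\ell^3.
\]
So $\|Uu\|^2\lesssim\lambda^2\mu\ell^3+\lambda\varpi(\ell)\|Uu\|$, which proves (i).

For (ii), put $U=[X,V]\in C^1$, $\tau=(\lambda\ell^2)^{-1}\le\ell^2$ and $T=e^{\tau V}$. The fields $Y_j^\pm=T^{\mp1}Y_jT^{\pm1}$ are bounded in $C^1$. Since $[Y_j,V]\in C^\sigma$, \eqref{eq:conj} gives
\[
Y_j^\pm=Y_j\pm\tau[Y_j,V]+O(\tau^{1+\sigma}),\qquad T^{-1}XT=X+\tau U+O(\tau^2)
\]
in the supremum norm. By (i), $\theta([Y_j,V])\lesssim\mu\ell^\sigma$. As $1/\lambda=\tau\ell^2$, it follows that $\theta(Y_j^\pm)\lesssim\tau\mu\ell^\sigma$. Hence, by \eqref{eq:swap} and Lemma \ref{lem:bern},
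\[
\|Y_jT^{-1}Uu\|+\|Y_jUTu\|\lesssim\|Y_j^-Uu\|+\|\nabla Y_j^+u\|+\lambda\lesssim\tau\lambda^2\mu\ell^\sigma.
\]
Then \eqref{eq:dual} yields
\begin{equation}\label{eq:two}
|(Xu,T^{-1}Uu)|+|(Xu,UTu)|\lesssim\tau\lambda^2\mu^2\ell^\sigma.
\end{equation}
On the other hand,
\begin{align*}
\tau(TUu,Uu)&=(XTu,Uu)-(TXu,Uu)+O(\tau^2\lambda^2)\\
&=(UTu,Xu)-(Xu,T^{-1}Uu)+O\big(\tau^2\lambda^2+\lambda+\tau\lambda^2\theta(X)\big).
\end{align*}
Here we used that $X^*U-U^*X$ is a first-order operator with bounded coefficients, and that $T$ is unitary up to a factor $1+O(\tau)$. The error term is $O(\tau\lambda^2\mu\ell^2)$. Finally $\|TUu-Uu\|\lesssim\tau\|VUu\|\lesssim\lambda\ell^2$, by \eqref{eq:swap}. Together with \eqref{eq:two}, these estimates give $\|Uu\|^2\lesssim\lambda^2\mu^2\ell^\sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} in the second case]
Put $\kappa=\sigma/8$, so that $\mu^2=\lambda^{\kappa^m}$. Let $U=[W,V]$ be a bracket of weight at most $m$, with $W=X$ or $W=Z_i$. Then $V\in C^1$, and $V\in C^2$ if $W=X$. If the weight of $U$ is less than $m$, then $U\in C^1$, and Lemma \ref{lem:kohn} gives $\theta(U)\lesssim\mu\,\theta(V)^\kappa$. By induction, such a bracket with $k$ letters satisfies
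\[
\theta(U)\lesssim\mu^2\lambda^{-\kappa^{k-1}/2},
\]
and the right-hand side tends to $0$ for $k\le m$. For weight $m$ there is at most the additional term $\varpi(\ell)$, which also tends to $0$.
\end{proof}

This proves Theorem \ref{thm:sub}, subject to Lemma \ref{lem:drift}.

\section{Proof of Theorem \ref{thm:main} from subellipticity}

Fix a real $\chi\in C_0^\infty(\Omega')$, and put
\[
Q_\lambda=P_\lambda\chi,\qquad G_{j,\lambda}=[Y_j,Q_\lambda]v=[Y_j,P_\lambda](\chi v)+P_\lambda\big((Y_j\chi)v\big).
\]
Suppose that $\scl Q_\lambda v=\sum_jY_j^*G_{j,\lambda}+g_\lambda$, where $(G_{j,\lambda})$ has order $a$ and $(g_\lambda)$ has order $b$. Theorem \ref{thm:sub} and the identity $Q_\lambda Y_jv=Y_jQ_\lambda v-G_{j,\lambda}$ then give
\begin{equation}\label{eq:step}
\chi v\in H^{c+\delta/2},\qquad\chi Y_jv\in H^c,\qquad c=\min(a,b+\delta/2).
\end{equation}
The same holds if the sum carries a constant factor. Below, local spaces refer to $\Omega'$. The commutator identities are first checked for smooth $v$ and then extended by mollification.

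\begin{proof}[Proof in cases (a) and (b)]
The equation for $Q_\lambda v$ holds with
\[
g_\lambda=P_\lambda\Big(\chi\scl v+(X_0\chi)v-\sum_j(Y_j\chi)Y_jv\Big)+\sum_j[Y_j^*,P_\lambda](\chi Y_jv)+[X_0+f,P_\lambda](\chi v).
\]
Suppose we know that $v\in H^a_\loc$ and $Y_jv\in H^b_\loc$, where
\[
s\le a\le s+1,\qquad s-1\le b\le s,\qquad b<a.
\]
Then $-S<a<S+1$ and $-S-1<b<S$. By Lemma \ref{lem:comm} with $\alpha=S+1$ and the multiplier property, $(G_{j,\lambda})$ has order $a$. For the same reasons, every term of $g_\lambda$ has order $b$, except possibly $[X_0,P_\lambda](\chi v)$.

For that term we use Lemma \ref{lem:comm} with $\alpha=\max(1,S)$. In case (a) with $a>0$, apply it with any $t$ such that $\max(b,0)<t<\min(a,S)$. In case (a) with $a=0$, we have $b<0$, and the uniform bound from \eqref{eq:fried} suffices. In case (b), write $X_0=-X_0^*-\dv X_0$ and apply the second assertion of the lemma with $t=s$. So $(g_\lambda)$ has order $b$, and \eqref{eq:step} holds for every $\chi$.

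We may start from $(a,b)=(s,s-1)$. Each use of \eqref{eq:step} replaces $b$ by $\min(s,b+\delta/2)$. After finitely many steps we reach $c=s$, that is, $v\in H^{s+\delta/2}_\loc$ and $Y_jv\in H^s_\loc$. Since $\delta\le2$, we may use \eqref{eq:step} once more with $(a,b)=(s+\delta/2,s)$. This gives the theorem.
\end{proof}

\begin{proof}[Proof in case (c)]
Here $v$ is a non-negative measure. With $e_j=\dv Y_j\in C^1$, we have
\begin{gather*}
\scl Q_\lambda v=2\sum_jY_j^*G_{j,\lambda}+Q_\lambda\scl v+R_\lambda v,\\
R_\lambda=[X_0+f,Q_\lambda]+\sum_j\big(e_j[Y_j,Q_\lambda]+[Y_j,[Y_j,Q_\lambda]]-[e_j,Q_\lambda]Y_j\big).
\end{gather*}
Commuting with a field $V$ acts on kernels by $V(x)\cdot\nabla_x+V(y)\cdot\nabla_y+\dv V(y)$. As in \eqref{eq:fried}, each derivative of the convolution kernel of $P_\lambda$ is thus multiplied by the difference of a Lipschitz function at $x$ and $y$. This remains true for the double commutator because $Y_j\in C^2$, and it is true for $[e_j,Q_\lambda]Y_j$ because $e_j\in C^1$. So the kernels of $[Y_j,Q_\lambda]$ and $R_\lambda$ are $O(K_\lambda(x-y)\psi(y))$, where $0\le\psi\in C_0^\infty(\Omega')$ equals $1$ on $\supp\chi$. Since $v\ge0$,
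\[
|G_{j,\lambda}|+|R_\lambda v|\lesssim K_\lambda*(\psi v).
\]
The Fourier transform of $K_1$ decays rapidly, so $\sum_\lambda\lambda^{2t}|\widehat{K_\lambda}(\xi)|^2\lesssim(1+|\xi|)^{2t}$ for $t<0$. Hence $(G_{j,\lambda})$ and $(R_\lambda v)$ have order $t$ whenever $t<0$ and $v\in H^t_\loc$.

Now \eqref{eq:step} with $a=b=s$ gives $v\in H^{s+\delta/2}_\loc$. It follows that $(G_{j,\lambda})$ has order $a=s+\delta/2$. This is the bound just proved if $a<0$, and Lemma \ref{lem:comm} with $\alpha=2$ if $0\le a<1$. A second use of \eqref{eq:step} finishes the proof.
\end{proof}

\section{The drift estimate}\label{sec:drift}

We now prove Lemma \ref{lem:drift}, in the notation of Section \ref{ssec:full}. The idea is to transfer \eqref{eq:seq} to the correlation function
\[
\Phi(\xi)=(T_\xi u,u),\qquad\xi\in\mathfrak n.
\]
It satisfies differential equations on $\mathfrak n$ whose coefficients are polynomial and independent of $\lambda$, however rough the $Y_j$ are. These equations force $\Phi$ to be almost constant. For the Kolmogorov equation, averaging along flows at the critical scale is also the method of Niebel \cite{Nie}.

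\subsection{The equations for $\Phi$}
Let $D_j$ be the linear vector field $\xi\mapsto[\gy_j,\xi]$ on $\mathfrak n$. We claim that
\begin{equation}\label{eq:Ycomm}
rY_jT_\xi u=D_j(T_\xi u)+o(1)\quad\text{in }L^2.
\end{equation}
Write $rY_j=W_{\gy_j}+rE_j$, where $E_j=Y_j-Y_j^r$. By \eqref{eq:W}, $[W_{\gy_j},W_\xi]-W_{[\gy_j,\xi]}$ is negligible. Since $Y_j\in C^{m-2}\cap C^1$, we have $\|E_j\|_\infty=o(r^{m-2})$ and $\|\nabla E_j\|_\infty=o(r^{m-3})$. Every monomial in $\mathfrak n$ has weight at least two, so $\|W_\xi\|_\infty=O(r^2)$ and $\|\nabla W_\xi\|_\infty=O(r)$. Therefore
\[
\|[rE_j,W_\xi]\|_\infty\le r\cdot o(r^{m-2})\cdot O(r)+r\cdot o(r^{m-3})\cdot O(r^2)=o(r^m).
\]
Thus $[rY_j,W_\xi]-W_{[\gy_j,\xi]}$ is negligible. Comparing the two formulas in \eqref{eq:duh} gives $[rY_j,T_\xi]u=D_j(T_\xi u)+o(1)$. As $\|rY_ju\|=o(1)$, this proves \eqref{eq:Ycomm}.

By \eqref{eq:Ycomm} and \eqref{eq:seq},
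\begin{equation}\label{eq:Phi1}
D_j\Phi=(T_\xi u,rY_j^*u)+o(1)=o(1).
\end{equation}
Next, $W_\gx-r^2X$ is negligible by \eqref{eq:moll}, and $\dv W_\gx=o(1)$. Using \eqref{eq:rep}, then \eqref{eq:seq}, and then \eqref{eq:Ycomm}, we find
\begin{equation}\label{eq:Phi2}
\gx^R\Phi=-(T_\xi u,r^2Xu)+o(1)=-\sum_jD_j\Psi_j+o(1),
\end{equation}
where $\Psi_j(\xi)=(T_\xi u,rF_j)=o(1)$.

\subsection{Averaging over $\mathfrak n$}
The fields $\eta^R$ and $D_j$ are divergence free. The next lemma is a variant of a familiar fact about stratified groups; compare \cite[Chapter 1]{FS}.

\begin{lemma}\label{lem:div}
Every $\psi\in C_0^\infty(\mathfrak n)$ with $\int\psi=0$ can be written as $\psi=\gx^R\phi^0+\sum_jD_j\phi^j$, with $\phi^0,\dots,\phi^N\in C_0^\infty(\mathfrak n)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the space of such sums. The smooth vector fields on $\mathfrak n$ that map $C_0^\infty$ into $\mathcal R$ form a Lie algebra, which contains $\gx^R$ and the $D_j$. We have $[\gx^R,\eta^R]=-[\gx,\eta]^R$. Since $D_j$ generates automorphisms of the group, also $[D_j,\eta^R]=-[\gy_j,\eta]^R$. Now $\mathfrak n$ is spanned by the elements obtained from $\gx$ by repeatedly applying $\ad\gx$ and the $\ad\gy_j$. So this Lie algebra contains every $\eta^R$.

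Write a coordinate derivative as $\partial=\sum_lp_l\eta_l^R$, with smooth $p_l$. Taking divergences gives $\sum_l\eta_l^Rp_l=0$, so $\partial\phi=\sum_l\eta_l^R(p_l\phi)\in\mathcal R$ for $\phi\in C_0^\infty$. Finally, $\psi$ is the divergence of a compactly supported smooth field.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Dilate $\mathfrak n$ by multiplying each monomial of weight $w$ by $\tau^w$. Let $\phi_\tau$ be the corresponding dilate of a function $\phi$, normalized to preserve the $L^1$ norm. Then
\[
(\gx^R\phi)_\tau=\tau^2\gx^R\phi_\tau,\qquad(D_j\phi)_\tau=\tau D_j\phi_\tau.
\]
Fix a non-negative $\phi\in C_0^\infty(\mathfrak n)$ of integral $1$, and apply Lemma \ref{lem:div} to $\psi=\phi_{1/2}-\phi$. Integrating by parts and using \eqref{eq:Phi1} and \eqref{eq:Phi2}, we get
\begin{align*}
\int\Phi\,\psi_\tau&=-\tau^2\int(\gx^R\Phi)\,\phi^0_\tau-\tau\sum_j\int(D_j\Phi)\,\phi^j_\tau\\
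&=-\tau\sum_j\int\Psi_j\,(D_j\phi^0)_\tau+\tau\cdot o(1)=\tau\cdot o(1),
\end{align*}
uniformly for $0<\tau\le1$. Summing over $\tau=1,\frac12,\frac14,\dots$ gives $\Phi(0)-\int\Phi\phi=o(1)$.

Now $\Phi(0)=1$ and $\omega^2=2-2\RE\Phi+o(1)$, so $\int\omega^2\phi=o(1)$. Since $\phi$ is arbitrary, $\omega\to0$ in $L^1_\loc(\mathfrak n)$. By \eqref{eq:subadd},
\[
\omega(\eta)\le\omega(\eta*\xi)+\omega(-\xi)+o(1).
\]
Averaging over $\xi$ in the unit ball shows that $\omega(\eta)=o(1)$, uniformly on compact sets.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Failure of the full gain}

In this section we prove Theorem \ref{thm:counter}. We use coordinates $(t,p,x)\in\R\times\R^3\times\R$ and write $\partial_k=\partial/\partial p_k$. Take $f=0$ and
\begin{gather*}
X_0=\partial_t+p_1^{m-2}\partial_x,\qquad Y_1=\partial_1,\qquad Y_2=p_1\partial_2,\qquad Y_3=p_1\partial_3,\\
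Y_{3+k}=\partial_k+b_k(t,p)\partial_x\quad(k=1,2,3),
\end{gather*}
with $b_k$ to be chosen. All these fields are divergence free. Since $[Y_1,Y_2]=\partial_2$, $[Y_1,Y_3]=\partial_3$ and $(\ad Y_1)^{m-2}X_0=(m-2)!\,\partial_x$, \textbf{(L2)} holds as required.

The regularizing effect of $X_0$ comes from the variation of the speed $p_1^{m-2}$. We will cancel this speed on average by a function $\psi$ concentrated on thin needles parallel to the $p_1$-axis. Then $\partial_1\psi$ is supported at the tips of the needles. The tips have small capacity, so they can be cut out cheaply, as in the perforated domains of Cioranescu and Murat \cite{CM}.

\subsection{The needles}

\begin{lemma}\label{lem:needle}
For all large $M$ there are real $a,\psi,F_0,\dots,F_3\in C_0^\infty((-2,2)^3)$ such that
\[
a\,\partial_1\psi=0,\qquad M(p_1^{m-2}-\psi)a=F_0+\sum_{k=1}^3\partial_kF_k,
\]
and, uniformly in $M$,
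\[
1\lesssim\|a\|\lesssim1,\qquad\|\nabla a\|+\sum_{k=0}^3\|F_k\|\lesssim1,\qquad\|\psi\|_{C^l}\le C_lM^{12(l+1)}.
\]
\end{lemma}

\begin{proof}
Put $\eta=M^{-6}$ and $h=M^{-3}$. On the cube $Q=(-\frac12,\frac12)^3$, let
\[
\psi_0(p)=c\,\eta^{-2}\alpha(p_1)\beta(p_2/\eta,p_3/\eta).
\]
Here $\beta\ge0$ is a fixed bump function supported in the unit disc. The function $\alpha\ge0$ equals $1$ for $|p_1|\le\frac14$, vanishes for $|p_1|\ge\frac14+\eta$, and has $l$th derivative $O(\eta^{-l})$. Thus $\partial_1\psi_0$ is supported in the balls of radius $2\eta$ about $(\pm\frac14,0,0)$. Choose a smooth $a_0$ with $0\le a_0\le1$ and $|\nabla a_0|\lesssim1/\eta$, which vanishes on these balls and equals $1$ outside their doubles. Choose $c$, which is comparable to $1$, so that $e=a_0(1-\psi_0)$ has mean zero on $Q$. Then
\[
\|\nabla a_0\|_{L^2(Q)}\lesssim\eta^{1/2}=h,\qquad\|e\|_{L^{6/5}(Q)}\lesssim\eta^{-1/3}.
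\]

Extend $a_0$, $\psi_0$ and $e$ periodically. Fix a real, non-zero $\zeta\in C_0^\infty((-1,1)^3)$, and put $a=\zeta\,a_0(\cdot/h)$. On each cell $Q_n=h(n+Q)$, $n\in\mathbb Z^3$, that meets $\supp\zeta$, put $\psi=c_n\psi_0(\cdot/h)$ with $c_n=(hn_1)^{m-2}$. Put $\psi=0$ elsewhere. The assertions involving only $a$ and $\psi$ are immediate.

On $Q_n$ we have
\[
(p_1^{m-2}-\psi)a=(p_1^{m-2}-c_n)a+c_n\zeta\,e(\cdot/h).
\]
The first term is $O(h)$. Pair the second with a test function $\varphi$, and subtract from $\zeta\varphi$ its mean on $Q_n$. By H\"older's inequality and the Sobolev--Poincar\'e inequality on a cube, the result is
\[
O\big(\eta^{-1/3}h^{5/2}\|\nabla(\zeta\varphi)\|_{L^2(Q_n)}\big).
\]
There are $O(h^{-3})$ cells, so
\[
\|(p_1^{m-2}-\psi)a\|_{(-1)}\lesssim h+\eta^{-1/3}h\lesssim M^{-1}.
\]
Write $M(p_1^{m-2}-\psi)a=(1-\Delta)w$, with $w$ smooth and $\|w\|_{(1)}\lesssim1$. Multiplying this identity by a fixed cutoff equal to $1$ on $(-1,1)^3$ produces the $F_k$.
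\end{proof}

\subsection{The operator and its approximate solutions}
Fix $\epsilon>0$ with $12m\epsilon<\min(1,m-2-\rho)$. For large integers $n$, put
\[
r=4^{-n},\qquad M=r^{-\epsilon},\qquad\lambda=Mr^{-m},\qquad\bar p=\big(p-(0,2^{-n},0)\big)/r.
\]
Take $a,\psi,F_k$ from Lemma \ref{lem:needle}, and put $\Theta_n(p)=r^{m-2}\psi(\bar p)$. Let $\chi\in C_0^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and define
\[
b_k(t,p)=\sum_nt\,\chi(t/r)\,\partial_k\Theta_n(p).
\]
The $n$th term equals $r^{m-2}(t/r)\chi(t/r)(\partial_k\psi)(\bar p)$. Its $C^\rho$ norm is $O(r^{m-2-\rho}M^{12m})$, which is summable. So $b_k\in C^\rho$.

The cubes $\{\bar p\in(-2,2)^3\}$ are disjoint for different $n$. On the $n$th cube, for $|t|<r^2$, the function $E=\exp\big(i\lambda(x-t\Theta_n(p))\big)$ therefore satisfies
\[
Y_{3+k}E=0,\qquad X_0E=ir^{-2}M\big(\bar p_1^{\,m-2}-\psi(\bar p)\big)E.
\]
Put $A=r^{-5/2}\chi(x)\chi(t/r^2)E$ and $u_n=A\,a(\bar p)$. Then $\|u_n\|$ is comparable to $1$, and $\|Y_{3+k}u_n\|\lesssim1/r$. Because $a\,\partial_1\psi=0$, also $\|Y_1u_n\|\lesssim1/r$. On the support of $u_n$ we have $|p_1|\le2r$ and $|\lambda t\nabla\Theta_n|\lesssim M^{25}/r$, so
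\[
\|Y_2u_n\|+\|Y_3u_n\|\lesssim M^{25}\le1/r.
\]
Finally, with errors measured in $L^2$,
\[
X_0u_n=ir^{-2}A\Big(F_0+\sum_k\partial_kF_k\Big)(\bar p)+O(r^{-2})=\sum_kY_{3+k}\big(ir^{-1}AF_k(\bar p)\big)+O(r^{-2}).
\]
Altogether,
\begin{equation}\label{eq:quasi}
\scl u_n=\sum_jY_j^*G_j+g,\qquad\|G\|\lesssim r^{-1},\qquad\|g\|\lesssim r^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $\Lambda=n/r$. For $h\in L^2(\Omega)$ and $\nu>0$, the Lax--Milgram theorem gives a unique $w\in H_0^1(\Omega)$ with
\[
(\scl-\nu\Delta+\Lambda^2)w=\Lambda^2h.
\]
Testing against $w$ gives $\|w\|\le\|h\|$. If $h\ge0$, testing against the negative part of $w$ gives $w\ge0$. For $h=u_n$, the difference $z=u_n-w$ satisfies, by \eqref{eq:quasi},
\[
\|Yz\|^2+\Lambda^2\|z\|^2\le\|G\|\|Yz\|+(\|g\|+\nu\|\Delta u_n\|)\|z\|.
\]
Hence $\|z\|\lesssim1/n$ for small $\nu$, and so $|(w,u_n)|\gtrsim1$ when $n$ is large. Split $u_n$ into the positive and negative parts of its real and imaginary parts, and take weak limits of the four corresponding solutions along a sequence $\nu\to0$. One of the limits is a function $v_n\ge0$ with
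\[
\|v_n\|\lesssim1,\qquad\|\scl v_n\|\lesssim\Lambda^2,\qquad|(v_n,u_n)|\gtrsim1.
\]

Fix $\delta_0$ with $2/(m+\epsilon)<\delta_0<2/m$, and let $\varphi\in C_0^\infty(\Omega)$ equal $1$ on $[-1,1]^5$. Since $u_n$ is the product of $\chi(x)e^{i\lambda x}$ and a function of $(t,p)$, we have $\|u_n\|_{(-\delta_0)}\lesssim\lambda^{-\delta_0}$. The functions $\tilde v_n=\Lambda^{-2}v_n$ thus satisfy $\|\tilde v_n\|+\|\scl\tilde v_n\|\lesssim1$, while
\[
\|\varphi\tilde v_n\|_{(\delta_0)}\gtrsim\Lambda^{-2}\lambda^{\delta_0}=n^{-2}r^{2-(m+\epsilon)\delta_0}\to\infty.
\]
For each non-negative sequence $(c_n)\in\ell^1$, the sum $v=\sum c_n\tilde v_n$ is non-negative, and $v,\scl v\in L^2(\Omega)$. If $\varphi v\in H^{\delta_0}$ for all such sequences, the same would hold for all of $\ell^1$. The closed graph theorem would then bound $\|\varphi\tilde v_n\|_{(\delta_0)}$, a contradiction. So one of these sums is not in $H^{\delta_0}_\loc(\Omega)$.
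\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BBMP} M. Bramanti, L. Brandolini, M. Manfredini and M. Pedroni, Fundamental solutions and local solvability for nonsmooth H\"ormander's operators, \emph{Mem. Amer. Math. Soc.} 249 (2017), no. 1182.

\bibitem{BBP} M. Bramanti, L. Brandolini and M. Pedroni, Basic properties of nonsmooth H\"ormander's vector fields and Poincar\'e's inequality, arXiv:0809.2872.

\bibitem{BZ} M. Bramanti and M. Zhu, $L^p$ and Schauder estimates for nonvariational operators structured on H\"ormander vector fields with drift, \emph{Anal. PDE} 6 (2013), no. 8.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol. II}, Pitman, 1982.

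\bibitem{ER} A. F. M. ter Elst and D. W. Robinson, Uniform subellipticity, \emph{J. Operator Theory} 62 (2009), no. 1.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{HT} D. P. Herzog and N. Totz, An extension of H\"ormander's hypoellipticity theorem, arXiv:1312.3557.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{Kohn} J. J. Kohn, Pseudo-differential operators and hypoellipticity, \emph{Proc. Sympos. Pure Math.} 23 (1973), 61--69.

\bibitem{MM} A. Montanari and D. Morbidelli, Nonsmooth H\"ormander vector fields and their control balls, arXiv:0812.2369.

\bibitem{Nie} L. Niebel, Transfer of regularity by kinetic mollification along critical trajectories, arXiv:2605.13582.

\bibitem{RS} L. P. Rothschild and E. M. Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976), 247--320.

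\bibitem{SW} E. T. Sawyer and R. L. Wheeden, H\"older continuity of weak solutions to subelliptic equations with rough coefficients, \emph{Mem. Amer. Math. Soc.} 180 (2006).

\bibitem{Xu} C.-J. Xu, Hypoellipticity of nonlinear second order partial differential equations, \emph{J. Partial Differential Equations} 1 (1988).

\end{thebibliography}

\end{document}
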